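\documentclass[preprint,11pt]{elsarticle}
\usepackage{geometry,hyperref,amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}

\newcommand{\Int}{{\rm Int}}
\newcommand{\Zar}{{\rm Zar}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\pat}{{\rm p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\oK}{\overline{K}}

\begin{document}

\begin{frontmatter}

\title{Pr\"ufer intersections of valuation domains of a function field in one variable}
\author{Claude}
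\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $D$ be a Pr\"ufer domain with quotient field $K$ and let $F$ be a finitely generated extension of $K$ of transcendence degree one. We determine all the families $Z$ of valuation domains of $F$ containing $D$ whose intersection is a Pr\"ufer domain with quotient field $F$. No restriction is placed on $Z$, on the dimension of $D$ or on the genus of $F$. The condition is that, over the algebraic closure of $K$, every residually transcendental valuation is the origin of a ray which avoids the inverse closure of $Z$. We deduce a theorem of Helly type. Inside the coordinate ring of an affine curve of genus $g$ with $s$ places at infinity, a failure of the Pr\"ufer property is always caused by $g+s$ valuation domains in the patch closure of $Z$, and the number $g+s$ is optimal. Peruginelli's theorem on integer-valued polynomials over a rank one valuation domain belongs to the case $g=0$, $s=1$.
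\end{abstract}

\begin{keyword}
Pr\"ufer domain \sep holomorphy ring \sep residually transcendental extension \sep stable model \sep integer-valued polynomial

\MSC Primary 13F05 Secondary 13A18 \sep 13F20 \sep 14H05
\end{keyword}

\end{frontmatter}

\section{Introduction}

An integrally closed domain is the intersection of its valuation overrings, and it is a Pr\"ufer domain when each of these overrings is one of its localizations. Many Pr\"ufer domains are built in the opposite direction. One chooses a family $Z$ of valuation domains of a field $F$, forms the ring
$$A(Z)=\bigcap_{W\in Z}W,$$
and then has to decide whether $A(Z)$ is a Pr\"ufer domain with quotient field $F$. If it is, we call $Z$ a \emph{Pr\"ufer family}. Finite families are Pr\"ufer \cite[(11.11)]{Nag}. So are the families whose residue fields contain no root of a fixed nonconstant monic polynomial \cite{GilmPrufer,Roq}, and the quasi-compact families of rank one valuation domains whose maximal ideals have nonzero intersection \cite{Olb2}. None of these conditions is necessary. Olberding proved that $Z$ is Pr\"ufer exactly when every morphism from $Z$ to the projective line factors through an affine scheme \cite[Theorem 3.1]{Olb1}. This holds for every field, but in order to apply it one must still produce enough elements of $A(Z)$.

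Criteria which can be read from the position of the valuation domains have been found mainly for rings of polynomials. Loper classified the domains $D$ for which the ring $\Int(D)$ of integer-valued polynomials is Pr\"ufer \cite{Lop}. Loper and Tartarone treated the rings between $\Z[X]$ and $\Q[X]$ \cite{LT}, and Peruginelli and Werner treated integer-valued polynomials on algebras \cite{PW}. For a subset $S$ of a valuation domain $V$ with quotient field $K$, let $\Int(S,V)=\{f\in K[X]\mid f(S)\subseteq V\}$. The following two results are the starting point of our work.

\begin{Thm}\cite[Theorem 5.2]{LW}
Suppose that $V$ has rank one and that $E\subseteq V$ is a pseudo-convergent sequence. The ring $\Int(E,V)$ fails to be Pr\"ufer exactly when $E$ has algebraic type and nonzero breadth ideal.
\end{Thm}

\begin{Thm}\cite[Theorem 4.18]{Per}\label{ThmPer}
Suppose that $V$ has rank one and that $S\subseteq V$. The ring $\Int(S,V)$ fails to be Pr\"ufer exactly when some pseudo-monotone sequence of $S$ (of finite breadth) has a pseudo-limit in the algebraic closure $\oK$.
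\end{Thm}

Theorem \ref{ThmPer} concerns one kind of family on one curve. The base is local of rank one, the field is rational, the valuations come from points of $K$, and the only pole allowed is at infinity. In this paper we remove all four restrictions. We take any Pr\"ufer domain $D$ with quotient field $K$, any finitely generated extension $F$ of $K$ of transcendence degree one, and any family $Z$ of valuation domains of $F$ which contain $D$.

To describe the answer, assume that $K$ is algebraically closed; the general case reduces to this one. The residually transcendental extensions to $F$ of a valuation domain $V$ of $K$ are the points of a graph whose edges have lengths in the value group of $V$. A \emph{ray} is a path in this graph which starts at one of these extensions and runs out to a place of $F|K$. For instance, if $F=K(X)$, a ray is given in a suitable coordinate $t$ by the valuations
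$$\sum_i a_it^i\longmapsto\min_i\,\{v(a_i)-ir\},\qquad r>0,$$
where $r$ may lie in any ordered group to which the value group of $V$ is mapped. Our main result (Theorem \ref{main}) is the following:
\begin{quote}
\emph{$Z$ is a Pr\"ufer family if and only if every residually transcendental extension of a valuation overring of $D$ is the origin of a ray which avoids the inverse closure of $Z$.}
\end{quote}
Thus the Pr\"ufer property depends only on how $Z$ sits in these graphs. In particular, the arithmetic of the Jacobian plays no role.

In Theorem \ref{ThmPer} a single sequence is always responsible when the Pr\"ufer property fails. Our second result (Theorem \ref{helly}) finds the general form of this fact. Let $B$ be the coordinate ring of an affine curve of genus $g$ with $s$ places at infinity. If $B\cap A(Z)$ is not a Pr\"ufer domain with quotient field $F$, then the same is already true of $B\cap W_1\cap\dots\cap W_{g+s}$, for suitable limits $W_i$ of members of $Z$. The bound $g+s$ is attained for all $g$ and $s$.

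Like \cite{Per}, we begin from the criterion of Zariski and Samuel, which asks for an element of $A(Z)$ with transcendental residue at each residually transcendental overring. We obtain this element as a section of an ample divisor on a stable model. The graphs and their slope formula are standard; see \cite{BPR} for rank one and \cite{HL} for a theory in arbitrary rank. We prove the few facts about them that we need. The model for our criterion is Runge's theorem, whose rigid analytic form in rank one appears in \cite[\S 3.5]{Ray}. Composing a function without local maxima with a rapidly growing convex function is a device borrowed from complex analysis. The new step turns a ray which avoids $Z$ into a cone which avoids $Z$, uniformly over all the coarsenings of $V$, and then turns the cone into an ample divisor. We do not treat extensions $F|K$ of higher transcendence degree, although $K$ itself is arbitrary.

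The paper is arranged as follows. In \S\ref{prelim} we collect the facts about the inverse closure, stable models and piecewise affine functions. In \S\ref{rays} we define rays and prove the criterion. In \S\ref{affine} we prove the bound $g+s$, show that it is sharp, and give the consequences for integer-valued functions.

\section{Preliminaries}\label{prelim}

Throughout, $D$ is a Pr\"ufer domain (possibly a field) with quotient field $K$, the field $F$ is finitely generated of transcendence degree one over $K$, and $Z$ is a nonempty family of valuation domains of $F$ containing $D$. A field counts as a valuation domain of itself.

\subsection{The inverse closure}

Let $\Zar(F)$ be the space of valuation domains of $F$. Its quasi-compact open sets are the finite unions of sets $\{W\mid h_1,\dots,h_k\in W\}$ with $h_i\in F$. The \emph{patch topology} is generated by these sets and their complements. It is compact and Hausdorff, and the limit of a family $(W_i)$ along an ultrafilter is the ring of those $f$ which lie in $W_i$ for almost all $i$. We write $Z^\pat$ for the patch closure of $Z$. The \emph{inverse closure} $Z^\inv$ is the intersection of the quasi-compact open sets which contain $Z$. It consists of the valuation overrings of the members of $Z^\pat$, and $A(Z)=A(Z^\inv)$. See \cite{FFL,Olb3} for these facts. The next lemma is also known.

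\begin{Lemma}\label{localization}
Let $A=A(Z)$.
\begin{itemize}
\item[i)] If $S$ is a multiplicative subset of $A$, then $S^{-1}A$ is the intersection of the members of $Z^\inv$ which contain it.
\item[ii)] If $Z$ is a Pr\"ufer family, then $Z^\inv$ is the set of all valuation overrings of $A$.
\end{itemize}
\end{Lemma}
\begin{proof}
i) Let $f$ lie in the intersection. For $W\in Z^\pat$ we have $S^{-1}W\in Z^\inv$, so $bf\in W$ for some $b\in S$. By compactness finitely many such $b$ suffice, and their product multiplies $f$ into $A$.

ii) By i), the valuation domain $A_P$ is the intersection of a chain of members of $Z^\inv$. A quasi-compact open set which contains a chain contains its intersection, so $A_P\in Z^\inv$.
\end{proof}

\subsection{Extension of the constant field}

Let $F'=F\oK$, and let $Z'$ be the family of all the extensions to $F'$ of members of $Z$. They contain the integral closure of $D$ in $\oK$, which is a Pr\"ufer domain.

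\begin{Lemma}\label{constants}
$Z$ is a Pr\"ufer family if and only if $Z'$ is a Pr\"ufer family.
\end{Lemma}
\begin{proof}
The extension $F'|F$ is normal and $Z'$ is stable under its automorphisms. Hence the minimal polynomial over $F$ of an element of $A(Z')$ has coefficients in $A(Z')\cap F=A(Z)$. So $A(Z')$ is the integral closure of $A(Z)$ in $F'$. Since $A(Z)$ is integrally closed in $F$, it has quotient field $F$ exactly when $A(Z')$ has quotient field $F'$. Now apply \cite[Theorems 22.3 and 22.4]{Gilmer}.
\end{proof}

\subsection{Stable models and their graphs}\label{models}

In the rest of \S\ref{prelim} we assume that $K$ is algebraically closed. Let $C$ be the smooth projective curve with function field $F$, let $g$ be its genus, and let $\mcO_P$ be the local ring of $P\in C(K)$. Fix a valuation domain $V$ of $K$, with valuation $v$, maximal ideal $M$, residue field $k$ and value group $\Gamma$. Then $V$ is henselian, $k$ is algebraically closed and $\Gamma$ is divisible.

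Let $T\subset C(K)$ be a finite set with at least three elements. The moduli stack of stable pointed curves is proper \cite[Theorem 2.7]{Kn}, so $(C,T)$ extends uniquely to a stable pointed curve $\mcX_T$ over $V$. Its closed fibre is connected and nodal, and the points of $T$ specialize to distinct smooth points, which we call \emph{marked}. For a closed point $q$, let $R_q$ be the henselization of the local ring at $q$. If $q$ is a node, $R_q$ is the henselization at the origin of
$$V[x,y]/(xy-\pi),\qquad 0\neq\pi\in M$$
\cite[Tag 0CBY]{Stacks}. Otherwise $R_q$ is the henselization of $V[x]$ at the origin, and if $q$ is marked we take for $x$ an equation of the section through $q$. In all cases $R_q$ is a normal domain whose quotient field is algebraic over $F$. The local ring of $\mcX_T$ at the generic point of a component of the closed fibre is a valuation domain of $F$ with value group $\Gamma$, being \'etale over the Gauss extension of $V$. Likewise, each branch of the closed fibre at $q$ defines a valuation on $R_q$ with values in $\Gamma$.

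The graph $G_T$ has one vertex for each component, and we identify the vertex with its valuation domain. A node gives an edge of length $v(\pi)$. We identify it with the interval $[0,v(\pi)]$ of $\Gamma$, where $0$ corresponds to the branch $y=0$. A point $P\in T$ gives a half-line $[0,\infty)$, the \emph{leg} of $P$. The graph is connected and its first Betti number is at most $g$.

Adding a point $P$ to $T$ changes the model by stabilization \cite[Theorem 2.4]{Kn}. If $P$ specializes to a smooth unmarked point, the scheme is unchanged and a leg is added at a vertex. Otherwise $P$ specializes to a node or to a marked point $q$. Then a projective line with coordinate $x/b$, where $b=x(P)$, is inserted above $q$. The new nodes have equations $x\cdot(b/x)=b$ and, if $q$ was a node, $(x/b)\cdot y=\pi/b$. So the edge or leg of $q$ is subdivided at $v(b)$, and the leg of $P$ is attached there. By Hensel's lemma, every interior point of an edge or leg occurs in this way. We draw two conclusions.
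\begin{itemize}
\item For $T\subseteq T'$, the graph $G_{T'}$ is obtained by subdividing $G_T$ and attaching trees.
\item Every point $p$ of $G_T$ is a vertex of some $G_{T'}$, and so defines a valuation $v_p$ of $F$ with values in $\Gamma$. If $p$ is the interior point with coordinate $r$ on the edge or leg of $q$, then $v_p$ extends to a valuation which dominates $R_q$ and gives $x$ the value $r$.
\end{itemize}
We call $f\in F^*$ a \emph{$T$-unit} if its zeros and poles lie in $T$.

\begin{Lemma}\label{monomial}
Let $f$ be a $T$-unit and $q$ a closed point of $\mcX_T$. Then $f=ucx^a$ with $u\in R_q^*$, $c\in K^*$ and $a\in\Z$. If $q$ is marked by $P$, then $a=\ord_Pf$. If $q$ is smooth and unmarked, then $a=0$.
\end{Lemma}
\begin{proof}
We first show that an element $h$ of $R_q\otimes_VK$ lies in $R_q$ if its value on each branch is nonnegative. Write $h=b/c$ with $b\in R_q$ and $c\in V$. The ideal $(cR_q:b)$ is not contained in the prime ideal of any branch. So it contains an element $e$ which is not a zero divisor on the reduced ring $R_q/MR_q$. By \cite[11.3.7]{EGA}, $e$ is not a zero divisor on $R_q/cR_q$. Hence $b\in cR_q$.

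If $q$ is smooth, take $a$ as in the statement. Then $fx^{-a}$ is a unit of $R_q\otimes K$. After division by a constant it has value $0$ on the only branch, so it is a unit of $R_q$.

If $q$ is a node, choose $c$ and $a$ so that $h=f/(cx^a)$ has value $0$ on the branch $y=0$, with a residue that has neither a zero nor a pole at $q$. One of $h$ and $h^{-1}$ has nonnegative value on the other branch, and so lies in $R_q$. It does not vanish at $q$, so it is a unit.
\end{proof}

For $f\in F^*$ put $f^\flat(p)=v_p(f)$. If $f$ is a $T$-unit, Lemma \ref{monomial} shows that $f^\flat(r)=v(c)+ar$ on the edge or leg of $q$. Let $U$ be a vertex and choose $c\in K$ with $v(c)=f^\flat(U)$. The zeros and poles of the residue of $f/c$, on the normalization of the component $U$, have as orders the outgoing slopes of $f^\flat$ at $U$. This gives the \emph{slope formula}:
\begin{equation}\label{slope}
\begin{gathered}
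\text{the outgoing slopes of $f^\flat$ at $U$ have sum zero, and they all vanish}\\
\text{if and only if the residue of $f/c$ lies in $k$.}
\end{gathered}
\end{equation}

\subsection{Piecewise affine functions}\label{PA}

A function on $G_T$ is \emph{piecewise affine} if, after subdividing at finitely many points, it is affine with integer slope on every edge and leg. We regard the slopes as part of the data, which matters only when $\Gamma=0$. For every $f\in F^*$ the function $f^\flat$ is piecewise affine, as one sees by enlarging $T$.

Let $\Gamma\to\Gamma'$ be an order preserving homomorphism to a totally ordered abelian group; it may have a kernel. A \emph{$\Gamma'$-point} of $G_T$ is a point of an edge or leg whose coordinate is taken in $\Gamma'$. Piecewise affine functions can be evaluated at $\Gamma'$-points, compatibly with sums, maxima and minima. We write $\varphi\le\psi$ if this holds at all $\Gamma'$-points, for all $\Gamma'$. It is enough to check it at the vertices of a subdivision on which both functions are affine, and for the final slopes on the legs.

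In particular $(f+h)^\flat\geq\min(f^\flat,h^\flat)$, since the final slope of $f^\flat$ on the leg of $P$ is $\ord_Pf$. So each $\Gamma'$-point $p$ defines a valuation $v_p(f)=f^\flat(p)$ of $F$. Its valuation domain $V_p$ contains $V$.

Conversely, let $W$ be any valuation domain of $F$ containing $V$. Since $\mcX_T$ is proper, $W$ contains the local ring of some closed point $q$. By faithful flatness, its valuation has an extension $w$ which is nonnegative on $R_q$. Let $\Gamma'$ be the value group of $w$. Let $p$ be the $\Gamma'$-point with coordinate $w(x)$ on the edge or leg of $q$, or the vertex through $q$ if $q$ is smooth and unmarked. We call $(w,p)$ a \emph{position} of $W$ on $G_T$. By Lemma \ref{monomial},
\begin{equation}\label{position}
w(f)=f^\flat(p)\quad\text{for every $T$-unit $f$.}
\end{equation}

The next lemma is our source of functions.

\begin{Lemma}\label{ample}
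Let $\varphi$ be affine with integer slope on each edge and leg of $G_T$, and suppose that the sum of its outgoing slopes is positive at every vertex. Let $U$ be a vertex. Then there are $m\geq1$ and $f_0,f_1\in F^*$ such that:
\begin{itemize}
\item[i)] $v_U(f_0)=v_U(f_1)=-m\varphi(U)$, and the residue of $f_1/f_0$ at $U$ is transcendental over $k$;
\item[ii)] $w(f_i)\geq-m\varphi(p)$ for every position $(w,p)$ of a valuation domain containing $V$.
\end{itemize}
\end{Lemma}
\begin{proof}
If $q$ is a node or a marked point, write $\varphi(r)=v(c)+ar$ on its edge or leg and put $e_q=cx^a$. For any other closed point put $e_q=c$, where $v(c)$ is the value of $\varphi$ at the vertex through $q$. Away from $q$, the function $x$ is a unit along the branch $y=0$ (or along the only branch), and $x=\pi/y$ with $y$ a unit along the other branch. So, on an \'etale neighborhood of $q$, the element $e_q$ agrees with $e_{q'}$ up to a unit at each point $q'$ of the closed fibre.

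Thus the $e_q$ define a section of the restriction to the closed fibre of the \'etale sheaf of Cartier divisors. For a proper scheme over a henselian local ring, an \'etale sheaf has the same global sections as its restriction to the closed fibre \cite[XII, Corollaire 5.5]{SGA4}. Hence there is a Cartier divisor $E$ on $\mcX_T$ with local equations $e_q$.

Subtracting the divisor of a constant, we see that the degree of $\mcO(E)$ on a component is the sum of the outgoing slopes of $\varphi$ at the corresponding vertex. So $\mcO(E)$ is ample on the closed fibre, and therefore ample over the local ring $V$ \cite[9.6.4]{EGA}. Let $\mcO(mE)$ be very ample. It has two sections $f_0,f_1$ which do not vanish at the generic point of the component $U$ and whose ratio is not constant on that component. This gives i). For every $q$ we have $f_ie_q^m\in R_q$, and $w(e_q)=\varphi(p)$. This gives ii).
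\end{proof}

\section{Residually transcendental extensions and rays}\label{rays}

We rely on the same criterion as \cite{Per}.

\begin{Thm}\cite[Theorem 19.15]{Gilmer}\label{ZS}
Let $P$ be a prime ideal of an integrally closed domain $A$. If $A_P$ is not a valuation domain, then $A$ has a valuation overring with center $P$ whose residue field is transcendental over the quotient field of $A/P$.
\end{Thm}

Until Theorem \ref{main} we assume that $K$ is algebraically closed and keep the notation of \S\ref{models}. A \emph{residually transcendental extension} of $V$ is a valuation domain $U$ of $F$ with $U\cap K=V$ whose residue field is transcendental over $k$. Its value group is then $\Gamma$. The case $V=K$, $U=F$ is included.

\begin{Lemma}\label{vertex}
Every residually transcendental extension $U$ of $V$ is a vertex of some $G_T$.
\end{Lemma}
\begin{proof}
Let $t\in U$ have transcendental residue, and choose $T$ so that $t$ and $1-t$ are $T$-units. Suppose that the center of $U$ on $\mcX_T$ is a closed point $q$. The units of $R_q$ then have their residues in $k$, so the exponents $a$ given by Lemma \ref{monomial} for $t$ and for $1-t$ are nonzero. The position of $U$ is an interior point of the edge or leg of $q$, with coordinate in $\Gamma$. At this point both $t^\flat$ and $(1-t)^\flat$ vanish, with nonzero slopes. On one side of it we have $t^\flat>0$, which forces $(1-t)^\flat=0$ there, a contradiction. So the center of $U$ is the generic point of a component. The local ring at that point is a valuation domain dominated by $U$, hence equal to $U$.
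\end{proof}

\begin{Def}
Let $U$ be a residually transcendental extension of $V$. A \emph{ray with origin $U$} is a path in some $G_T$ which starts at the vertex $U$, visits no vertex twice, and ends by running out along a leg. We parametrize it by the length $r$ traveled from $U$. The \emph{points of the ray} are the valuation domains $V_p$, where $\Gamma\to\Gamma'$ is any order preserving homomorphism and $p$ is the $\Gamma'$-point of the ray with parameter $r\in\Gamma'$, $r>0$.

We say that $U$ \emph{escapes from} $Z$ if some ray with origin $U$ has no point in $Z^\inv$.
\end{Def}

Enlarging $T$ does not change the points of a ray. If the ray ends along the leg of $P$, then $\mcO_P$ is one of its points: take the zero map $\Gamma\to\Z$ and $r=1$. When $V=K$ it is the only point. So $F$ escapes from $Z$ exactly when $\mcO_P\notin Z^\inv$ for some $P$.

\begin{Ex}\label{line}
Let $F=K(X)$. For $\alpha\in K$ and $\gamma\in\Gamma'$, let $V_{\alpha,\gamma}$ be the valuation domain of
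$$v_{\alpha,\gamma}\Big(\sum_ia_i(X-\alpha)^i\Big)=\min_i\,\{v(a_i)+i\gamma\},$$
where $v(a_i)$ is read in $\Gamma'$. The residually transcendental extensions of $V$ are the $V_{\alpha,\gamma}$ with $\gamma\in\Gamma$ \cite{AP}. If $v(c)=\gamma$ and $T=\{\alpha,\alpha+c,\infty\}$, then $G_T$ consists of the vertex $V_{\alpha,\gamma}$ and three legs. All the graphs of $F$ are trees, so there is exactly one ray from $V_{\alpha,\gamma}$ to $\infty$. Its points are the $V_{\alpha,\gamma-r}$ with $r>0$. The other rays are obtained by a change of coordinate.
\end{Ex}

The condition is necessary because one can follow the growth of a function.

\begin{Prop}\label{necessary}
If $Z$ is a Pr\"ufer family, then every residually transcendental extension $U$ of $V$ escapes from $Z$.
\end{Prop}
\begin{proof}
Let $A=A(Z)$ and let $t\in U$ have transcendental residue. Since $A+At$ is invertible, there is $a\in A$ such that $at$ and $(1-a)/t$ lie in $A$. One of $a$ and $1-a$ has value at most $0$ at $U$. So $A$ contains two elements with the same value $v(c)\leq0$ at $U$, where $c\in K$, and with ratio $t$. For one of them, say $f$, the residue of $f/c$ is transcendental.

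Choose $T$ so that $U$ is a vertex and $f$ is a $T$-unit. By (\ref{slope}), $f^\flat$ has a negative outgoing slope at $U$. Follow that edge or leg. If we arrive at a vertex, the slope in the backward direction is positive, so by (\ref{slope}) we may continue with negative slope. As $f^\flat$ decreases strictly, no vertex is repeated, and we end along a leg. On this ray $f^\flat\leq v(c)-r\leq-r$. Hence no point of the ray contains $f$, whereas every member of $Z^\inv$ does.
\end{proof}

For the converse we first express the escape of $U$ by an inequality. It says that $Z$ avoids not only the ray but a cone around it.

\begin{Lemma}\label{cone}
Suppose that a ray has no point in $Z^\inv$. Then, for some $T$, there is a piecewise affine function $\delta\geq0$ on $G_T$ such that:
\begin{itemize}
\item[i)] $r\leq\delta$ along the ray;
\item[ii)] if $T'\supseteq T$, and $\delta$ is extended to $G_{T'}$ so as to be constant on the attached trees, then $\delta(p)=0$ for every position $(w,p)$ on $G_{T'}$ of a member of $Z^\inv$ containing $V$.
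\end{itemize}
\end{Lemma}
\begin{proof}
The set $\Sigma$ of points of the ray is patch closed. Indeed, the limit along an ultrafilter of the points with parameters $r_i\in\Gamma'_i$ is the point whose parameter is $(r_i)$ in the ultraproduct of the $\Gamma_i'$, because each $f^\flat$ has only finitely many pieces. By compactness, $\Sigma$ is disjoint from one of the quasi-compact open sets which contain $Z$, say
$$\Omega=\bigcup_{j=1}^n\{W\mid h_{j1},\dots,h_{jk_j}\in W\},\qquad h_{ji}\in F^*.$$
Enlarge $T$ so that all the $h_{ji}$ are $T$-units, and put
$$\delta_0=\min_j\ \max\{0,-h_{j1}^\flat,\dots,-h_{jk_j}^\flat\}.$$
Since $Z^\inv\subseteq\Omega$, formula (\ref{position}) shows that $\delta_0$ satisfies ii). Since $\Sigma\cap\Omega=\emptyset$, we have $\delta_0(r)>0$ at every $\Gamma'$-point of the ray with $r>0$.

Subdivide the ray so that $\delta_0$ is affine on each piece. Let $r_0>0$ be a point of the subdivision, and let $\Delta$ be the convex subgroup of $\Gamma$ generated by $\delta_0(r_0)$. Then $r_0\in\Delta$, for otherwise the image of $r_0$ in $\Gamma/\Delta$ would be a positive parameter at which $\delta_0$ vanishes. So $r_0\leq N\delta_0(r_0)$ for some integer $N\geq1$. The final slope of $\delta_0$ on the ray is positive, as we see from the zero map $\Gamma\to\Z$ and $r=1$. Choose one $N$ for all the points of the subdivision and take $\delta=N\delta_0$.
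\end{proof}

\begin{Prop}\label{sufficient}
Let $U$ be a residually transcendental extension of $V$ which escapes from $Z$. Then there are $f_0,f_1\in F^*$ which lie in every member of $Z^\inv$ containing $V$, such that $v_U(f_0)=v_U(f_1)\leq0$ and $f_1/f_0$ has transcendental residue at $U$.
\end{Prop}
\begin{proof}
Fix an escaping ray, and take $T$ and $\delta$ as in Lemma \ref{cone}. Let $d$ be the distance on $G_T$, that is, the least length of a path between two points. Let $L\geq1$ be an integer which bounds the absolute values of the slopes of $\delta$. Define
$$\psi_0(p)=\max_{z}\,\{r(z)-L\,d(p,z)\},$$
where $z$ runs through the vertices of the ray, $U$ included. Put $\psi=\max(\psi_0,r)$ on the ray and $\psi=\psi_0$ elsewhere. The two definitions agree at the vertices of the ray, because $\psi_0\geq r$ there. The function $\psi$ has the following properties.
\begin{itemize}
\item[a)] On each edge and leg, $\psi$ is convex and piecewise affine, with slopes in $[-L,L]$. Indeed $d(\cdot,z)$ is there the minimum of at most two affine functions of slope $\pm1$.
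\item[b)] $\psi(U)\geq0$ and $\psi\leq\delta$. For the second inequality, we have $r\leq\delta$ on the ray, and $r(z)-L\,d(p,z)\leq\delta(z)-L\,d(p,z)\leq\delta(p)$.
\item[c)] At every vertex $z'$ of $G_T$, some outgoing slope of $\psi$ is at least $1$. To see this, write $\psi(z')=r(z)-L\,d(z',z)$. If $z\neq z'$, take the first edge of a shortest path from $z'$ to $z$. If $z=z'$, take the direction in which the ray continues.
\end{itemize}

Let $b_1<\dots<b_n$ be the values of $\psi$ at the vertices. Let $\Lambda$ be an integer greater than $L$ times the largest number of directions at a vertex. Let $\theta$ be the piecewise affine function of one variable with $\theta(0)=0$ whose slope is $1$ below $b_1$, is $\Lambda^i$ between $b_i$ and $b_{i+1}$, and is $\Lambda^n$ above $b_n$. It is increasing and convex. Put $\varphi=\theta\circ\psi$.

The function $\varphi$ is piecewise affine because $\Gamma$ is divisible, and it is convex on each edge and leg by a). At a vertex where $\psi=b_i$, one outgoing slope of $\varphi$ is at least $\Lambda^i$ by c), and each of the others is at least $-L\Lambda^{i-1}$. So their sum is positive.

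Now add to $T$ one point for each break of $\varphi$ in the interior of an edge or leg, so that exactly these breaks become new vertices. Call the new set $T'$, and extend $\varphi$ with slope zero on the new legs. By convexity, the sum of the outgoing slopes is positive at the new vertices as well. Lemma \ref{ample}, applied to $G_{T'}$, gives $m$, $f_0$ and $f_1$. By b) we have $\varphi(U)\geq0$, so $v_U(f_i)\leq0$.

Finally, let $W\in Z^\inv$ contain $V$, and let $(w,p)$ be a position of $W$ on $G_{T'}$. Then $\delta(p)=0$. By b) we get $\varphi(p)\leq\theta(\delta(p))=0$. Hence $w(f_i)\geq-m\varphi(p)\geq0$, that is, $f_i\in W$.
\end{proof}

We can now prove the main result, for an arbitrary field $K$.

\begin{Thm}\label{main}
Let $D$ be a Pr\"ufer domain with quotient field $K$, let $F$ be a finitely generated extension of $K$ of transcendence degree one, and let $Z$ be a nonempty family of valuation domains of $F$ containing $D$. Let $Z'$ be the family of their extensions to $F\oK$. The following conditions are equivalent:
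\begin{itemize}
\item[i)] $\bigcap_{W\in Z}W$ is a Pr\"ufer domain with quotient field $F$.
\item[ii)] For every valuation domain $V$ of $\oK$ containing $D$, every residually transcendental extension of $V$ to $F\oK$ escapes from $Z'$.
\end{itemize}
\end{Thm}
\begin{proof}
By Lemma \ref{constants} we may assume that $K=\oK$. Proposition \ref{necessary} shows that i) implies ii).

Assume ii) and put $A=A(Z)$. Every valuation overring $V$ of $D$ is a localization $D_{\mathfrak p}$. By Lemma \ref{localization}, the elements $f_0,f_1$ of Proposition \ref{sufficient} lie in $A_{\mathfrak p}=(D\setminus\mathfrak p)^{-1}A$. Taking $V=K$ and $U=F$, we find that $A$ contains an element transcendental over $K$. As $A$ is integrally closed in $F$, its quotient field is $F$.

Suppose that $A_P$ is not a valuation domain for some prime $P$, and let $U$ be the overring given by Theorem \ref{ZS}. Put $\mathfrak p=P\cap D$, so that $V=U\cap K=D_{\mathfrak p}$. The residue field $k$ of $V$ is contained in the quotient field of $A/P$. The residue field of $U$ has transcendence degree at most one over $k$. Hence $U$ is a residually transcendental extension of $V$, and $A/P$ is algebraic over $k$.

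Apply Proposition \ref{sufficient} to $U$. Since $f_0,f_1\in A_{\mathfrak p}\subseteq U$, both are units of $U$. Their residues lie in the quotient field of $A/P$, and the ratio of these residues is transcendental over $k$. This is a contradiction.
\end{proof}

Together with Lemma \ref{localization}, this gives a classification.

\begin{Cor}
The Pr\"ufer domains which contain $D$ and have quotient field $F$ correspond bijectively, by passing to the set of valuation overrings, to the families $Z=Z^\inv$ which satisfy condition ii) of Theorem \ref{main}.
\end{Cor}

\section{Affine curves and integer-valued functions}\label{affine}

Fix a nonempty finite set of places of $F|K$, and let $B$ be the ring of elements of $F$ which have no pole outside this set. Let $g$ be the genus of $F\oK$, and let $s$ be the number of places of $F\oK$ which lie above the set. In this section, to say that a subring of $B$ is Pr\"ufer includes that its quotient field is $F$.

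\begin{Thm}\label{helly}
The ring $B\cap A(Z)$ is Pr\"ufer if and only if $B\cap W_1\cap\dots\cap W_{g+s}$ is Pr\"ufer for all $W_1,\dots,W_{g+s}\in Z^\pat$.
\end{Thm}

We first prove a combinatorial lemma. For nonnegative elements of an ordered group, write $a\ll b$ if $na<b$ for all $n\in\N$, and write $a\lesssim b$ if $a\leq nb$ for some $n\in\N$.

Let $G$ be a finite connected graph with positive edge lengths in $\Gamma$, with $s\geq1$ legs and with first Betti number at most $g$. Fix a vertex $U$ and put $d(p)=d(U,p)$. A \emph{walk} starts at $U$, runs through finitely many edges and ends along a leg; as before, $r$ is the length traveled. A $\Gamma'$-point $p$ \emph{blocks} a walk if the walk has a $\Gamma'$-point $p'$ with
$$d(p,p')\ll r(p').$$
Deleting a closed part of a walk can only lower $r$ at the remaining points. So a set which blocks every ray with origin $U$ blocks every walk.

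\begin{Lemma}\label{cut}
Let $Y$ be a finite set of points of $G$, each with coordinate in some $\Gamma'$, such that every walk is blocked by a member of $Y$. Then $Y$ has a subset with the same property and with at most $g+s$ elements.
\end{Lemma}
\begin{proof}
Call an oriented edge $z\to z'$ of length $\ell$ \emph{good} if $\ell\lesssim d(z')$, and call a walk good if all its edges are good. For a good edge we have $d(z)\lesssim d(z')$. So on a good walk there is an $n$ such that $r\leq nd$ at all the vertices. As $d$ is concave on the edges and has slope $1$ on the legs, this inequality holds at all the $\Gamma'$-points of the walk.

\emph{Step 1: a set which blocks every good walk blocks every walk.} Take a walk which is not good, and let $z\to z'$ be its last edge that is not good. Its length $\ell$ satisfies $d(z')\ll\ell$. Replace the part of the walk up to $z'$ by a shortest path from $U$ to $z'$. The new walk is good, so it is blocked by some $p$ at some point $p'$.

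If $p'$ comes after $z'$, then $p$ also blocks the old walk, on which $r(p')$ was larger. Otherwise $d(p,p')\ll r(p')\leq d(z')$ in $\Gamma'$. Then $d(z')>0$ in $\Gamma'$, and so $d(p,z')\leq2d(z')\ll\ell$ in $\Gamma'$. Hence $p$ blocks the old walk at $z'$.

We may therefore assume that $Y$ is minimal among the sets which block every good walk. For each $p\in Y$, choose a good walk $\omega_p$ which is blocked by $p$ and by no other member of $Y$.

\emph{Step 2: obstacles.} On a good walk we have $d\leq r\leq nd$. So $p$ blocks it exactly when it has a point $p'$ with $d(p,p')\ll d(p)$. In particular $d(p)>0$ for each $p\in Y$. Let $O(p)$ be the set of vertices $z$ with $d(p,z)\ll d(p)$.

Suppose that $O(p)$ contains a vertex $z$. Then $p$ blocks a good walk exactly when the walk meets $O(p)$. Since $d(z)$ is nonzero in $\Gamma'$, we have
$$O(p)=\{z'\mid d(z,z')\ll d(z)\ \text{in }\Gamma\}.$$
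Hence two nonempty sets $O(p)$ are equal or disjoint. Each of them omits $U$ and spans a connected subgraph, because it contains the vertices of the shortest paths between its elements.

Suppose instead that $O(p)$ is empty. Then $p$ is interior to an edge or leg $e$, and $p$ blocks a good walk exactly when the walk uses $e$. By the choice of $\omega_p$, no endpoint of $e$ lies in a nonempty set $O(p_1)$ with $p_1\in Y$. In this case we insert a new vertex in $e$, and we redefine $O(p)$ to consist of that vertex.

By minimality, we now have pairwise disjoint connected sets of vertices $O(p)$, $p\in Y$, which we call obstacles. Every good walk meets an obstacle, and $\omega_p$ meets only $O(p)$.

\emph{Step 3: counting.} Join the $s$ legs at a new vertex $\infty$. The resulting graph has first Betti number at most $g+s-1$. Let $H$ be the set of vertices which can be reached from $U$ along good edges without meeting an obstacle. Let $H'$ be the set of vertices from which $\infty$ can be reached along good edges and a leg without meeting an obstacle, together with $\infty$ itself. Both sets are connected, and they are disjoint because every good walk meets an obstacle.

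The walk $\omega_p$ shows that $O(p)$ is adjacent to both $H$ and $H'$. Contracting $H$, $H'$ and each obstacle to a point, we obtain a graph which contains the complete bipartite graph on $2$ and $|Y|$ vertices. The latter has first Betti number $|Y|-1$. Hence $|Y|-1\leq g+s-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{helly}]
The condition is necessary, since an overring of a Pr\"ufer domain is Pr\"ufer. Conversely, suppose that $B\cap A(Z)$ is not Pr\"ufer.

Assume first that $K=\oK$, and let $T_\infty$ be the set of the $s$ points at infinity. Let $Z_B$ consist of $F$ and of the $\mcO_P$ with $P\notin T_\infty$. Then $B=A(Z_B)$ and $(Z\cup Z_B)^\inv=Z^\inv\cup Z_B$. By Theorem \ref{main}, some residually transcendental extension $U$, of some $V\supseteq D$, does not escape from $Z\cup Z_B$.

Choose $T\supseteq T_\infty$ such that $U$ is a vertex of $G_T$. Let $G$ be $G_T$ without the legs of $T\setminus T_\infty$. A ray with origin $U$ which ends at a point outside $T_\infty$ has a point in $Z_B$. The other rays with origin $U$ lie in $G$, because enlarging $T$ only attaches trees. They are finite in number and they have no point in $Z_B$. So each of them has a point $V_p\in Z^\inv$, and $p$ blocks it. By Lemma \ref{cut}, there are such points $p_1,\dots,p_n$, with $n\leq g+s$, which block all these rays. Choose $W_i\in Z^\pat$ with $W_i\subseteq V_{p_i}$.

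Suppose that $p_i$ blocks a ray at $p'$, and let $\Delta$ be the convex subgroup generated by $d(p_i,p')$. Each $f^\flat$ has bounded slopes, so $v_{p_i}$ and $v_{p'}$ agree modulo $\Delta$. Moreover $r(p')\notin\Delta$. Thus an overring of $W_i$ is a point of that ray. It follows that $U$ does not escape from $\{W_1,\dots,W_n\}\cup Z_B$. By Theorem \ref{main}, $B\cap W_1\cap\dots\cap W_n$ is not Pr\"ufer.

For general $K$, let $B'$ be the integral closure of $B$ in $F\oK$. By Lemma \ref{constants} and the case just proved, there are $W_1',\dots,W_n'\in(Z')^\pat$ such that $B'\cap\bigcap_iW_i'$ is not Pr\"ufer. Restriction is continuous for the patch topology, so $W_i=W_i'\cap F$ lies in $Z^\pat$. If $B\cap\bigcap_iW_i$ were Pr\"ufer, then so would be its integral closure in $F\oK$, and so would be the overring $B'\cap\bigcap_iW_i'$ of that closure.
\end{proof}

The bound cannot be lowered.

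\begin{Ex}\label{sharp}
Let $K$ be the algebraic closure of $\C((\tau))$ and let $D=V$ be its valuation domain, so that $\Gamma=\Q$. Let $h\in\C[X]$ be squarefree of degree $g+1$, and let $C$ be the curve $Y^2=h(X)^2+\tau$, of genus $g$. As a double cover of the projective line over $V$, it has a model whose closed fibre consists of two lines, $U$ and $U'$. They meet in $g+1$ nodes with equation $(Y-h)(Y+h)=\tau$.

Take $s$ points at infinity which specialize to distinct smooth points, one on $U'$ and $s-1$ on $U$. Add further such points to obtain a stable model $\mcX_T$. Choose the $\R$-point with coordinate $1/\sqrt2$ on each of the $g+1$ edges, and on each of the $s-1$ legs at infinity attached to $U$. We get $g+s$ rank one valuation domains $W_i=V_{p_i}$. Every ray from $U$ to a point at infinity passes through one of them, so $B\cap W_1\cap\dots\cap W_{g+s}$ is not Pr\"ufer.

Now omit one of the $W_i$. In any $G_{T'}$ with $T'\supseteq T$, every vertex is the origin of a ray to a point at infinity which uses none of the edges and legs containing the remaining $p_i$. We claim that the remaining $W_i$ are not points of this ray. A point of the ray either contains $K$ or comes from an injective map $\Gamma\to\Gamma'$. In the second case it is centered on $\mcX_{T'}$ at the generic point, node or marked point of the vertex, edge or leg on which it lies. Indeed, this is true for the $\Gamma$-points by \S\ref{models}, and it passes to the $\Gamma'$-points because the $f^\flat$ are piecewise affine. The remaining $W_i$ have other centers, which proves the claim. By Theorem \ref{main}, the intersection of $B$ with any $g+s-1$ of the $W_i$ is Pr\"ufer.
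\end{Ex}

For finite intersections, Theorem \ref{helly} can be stated without mentioning valuations.

\begin{Cor}\label{finite}
Let $A_1,\dots,A_m$ be Pr\"ufer domains between $D$ and $B$. Then $A_1\cap\dots\cap A_m$ is Pr\"ufer if and only if every intersection of at most $g+s$ of the $A_i$ is Pr\"ufer. In particular, a finite intersection of Pr\"ufer domains between $D[X]$ and $K[X]$ is Pr\"ufer.
\end{Cor}
\begin{proof}
Let $Z$ be the set of the valuation domains which contain at least one $A_i$. It is patch closed. The intersection of $B$ with $g+s$ members of $Z$ contains an intersection of at most $g+s$ of the $A_i$. Apply Theorem \ref{helly}.
\end{proof}

For the affine line there is only one ray from each origin to infinity, and the criterion becomes explicit.

\begin{Cor}\label{polynomials}
Let $F=K(X)$. The ring $K[X]\cap A(Z)$ fails to be Pr\"ufer if and only if $Z^\inv$ contains $V_{\alpha,\gamma}\cap K(X)$ for some valuation $v$ of $\oK$ with values in an ordered group $\Gamma'$, some $\alpha\in\oK$, and some $\gamma\in\Gamma'$ which is smaller than an element of $v(\oK^*)$.
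\end{Cor}
\begin{proof}
By Example \ref{line}, these $V_{\alpha,\gamma}$ are exactly the points of the rays which end at $\infty$. If the ring is not Pr\"ufer, then by Theorem \ref{main} one of them lies in $(Z')^\inv$, and its restriction lies in $Z^\inv$. Conversely, suppose that the restriction of such a $V_{\alpha,\gamma}$ lies in $Z^\inv$. Then $\oK[X]\cap V_{\alpha,\gamma}$ contains the integral closure of $K[X]\cap A(Z)$ in $\oK(X)$, and it is not Pr\"ufer by Theorem \ref{main}.
\end{proof}

Finally, let $S$ be a nonempty set of $K$-rational points of the affine curve, and put
$$\Int_B(S,D)=\{f\in B\mid f(S)\subseteq D\}.$$
This ring is $B\cap A(Z)$, where $Z$ consists of the valuation domains $W_{a,\mathfrak m}=\{f\in\mcO_a\mid f(a)\in D_{\mathfrak m}\}$, for $a\in S$ and $\mathfrak m$ a maximal ideal of $D$. So Theorems \ref{main} and \ref{helly} decide when it is Pr\"ufer, on every affine curve. For $B=K[X]$ and $D$ a valuation domain of rank one, the pseudo-monotone sequences of Theorem \ref{ThmPer} are what produce the valuations of Corollary \ref{polynomials} as limits of the $W_{a,\mathfrak m}$; see \cite{PS}. As soon as there are two places at infinity, the answer takes a different form.

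\begin{Ex}
Let $K$ and $V$ be as in Example \ref{sharp}, and let $B=K[X,X^{-1}]$. For an irrational number $\gamma>0$, let $S_\gamma=\{\tau^{\gamma_n}\}_{n\in\N}$, where the $\gamma_n$ are positive rational numbers which increase strictly to $\gamma$. This sequence is pseudo-convergent with pseudo-limit $0$, so $\Int(S_\gamma,V)$ is not Pr\"ufer by Theorem \ref{ThmPer}.

For $f\in F^*$ we have $v(f(\tau^{\gamma_n}))=v_{0,\gamma_n}(f)$ for large $n$. Hence the only patch limit point of the $W_{a,M}$, $a\in S_\gamma$, is $V_{0,\gamma}$. Every residually transcendental extension of $V$ is the origin of a ray to $0$ or to $\infty$ which does not pass through $V_{0,\gamma}$. Comparing centers as in Example \ref{sharp}, we see that this ray avoids the inverse closure. Therefore $\Int_B(S_\gamma,V)$ is Pr\"ufer.

On the other hand, if $\gamma<\gamma'$ are both irrational, then $\Int_B(S_\gamma\cup S_{\gamma'},V)$ is not Pr\"ufer. Indeed, for a rational number $\beta$ between $\gamma$ and $\gamma'$, the two rays from $V_{0,\beta}$ to $\infty$ and to $0$ pass through $V_{0,\gamma}$ and $V_{0,\gamma'}$ respectively.
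\end{Ex}

\end{document}
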